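\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Complexity of Approximating Knot Genus and Spanning Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\eps>0$ it is {\bf NP}-hard to decide whether a knot in a closed 3-manifold with $t$ tetrahedra has genus at most $t^{\eps}$ or at least $t^{1-\eps}$. This holds for hyperbolic knots in hyperbolic manifolds, and for hyperbolic knots in connected sums of copies of $S^1\times S^2$. The exponent is optimal: approximating the genus within a factor $t$ is not {\bf NP}-hard unless the polynomial hierarchy collapses. We also obtain the same hardness for least spanning area.
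\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask how well the genus of a knot in a 3-manifold can be estimated, and we find the exponent at which this task stops being {\bf NP}-hard.

Our 3-manifolds are compact, connected and orientable. A {\em knot} $K$ is a simple closed curve in the 1-skeleton of a closed triangulated 3-manifold $M$. We write $t$ for the number of tetrahedra and $b$ for the first Betti number of $M$, so that $b\le 6t$. The {\em genus} $g(K)$ is the least genus of an embedded orientable surface bounded by $K$, and is infinite if there is none. The knot is {\em hyperbolic} if its complement has a complete hyperbolic metric of finite volume.

Agol, Hass and Thurston \cite{AHT} proved that deciding whether $g(K)\le g$ is {\bf NP}-complete, and that bounding the least area of a spanning surface is {\bf NP}-hard. Lackenby \cite{L2} showed that the Thurston norm of a single homology class can be certified, and deduced that for knots in $S^3$ the genus problem also lies in {\bf coNP}. Lackenby and Yazdi \cite{LY} extended this to any fixed closed manifold. Further {\bf NP}-completeness results were found by Lackenby \cite{L1} for unoriented links in $S^3$, and by Dunfield and Hirani \cite{DH} for a simplicial version of spanning area.

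These results concern exact values. The reduction in \cite{AHT} separates genus $g$ from genus at least $g+1$, with $g$ comparable to $t$, and so leaves room for very good approximation algorithms. We know of no published result that excludes them. For a factor $\gamma\ge1$, which may depend on $t$ and $b$, we study the following promise problem.

\begin{tabbing}
INSTANCE: \= \kill
Problem: \> $\gamma$-GAP KNOT GENUS\\
INSTANCE: \> A knot $K$ in a closed triangulated 3-manifold $M$, and an\\
\> integer $g\ge1$, such that $g(K)\le g$ or $g(K)>\gamma g$.\\
QUESTION: \> Is $g(K)\le g$?
\end{tabbing}

All our reductions are deterministic, polynomial time and many-one. In Section~\ref{hard} we prove

\begin{theorem}\label{thmhard}
Fix $0<\eps<1/2$. It is {\bf NP}-hard to distinguish knots with $g(K)\le t^\eps$ from knots with $g(K)\ge t^{1-\eps}$. This remains true when $K$ is null-homologous and hyperbolic, and $M$ is restricted to either one of the following classes:
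\begin{enumerate}
\item connected sums of copies of $S^1\times S^2$;
\item closed hyperbolic 3-manifolds.
\end{enumerate}
\end{theorem}

In Section~\ref{upper} we prove a matching bound, valid for all knots in all closed manifolds. Here {\bf coAM} is the class of problems whose negative instances have Arthur--Merlin proofs.

\begin{theorem}\label{thmupper}
\begin{enumerate}
\item For every fixed $c>0$, {\sc $\gamma$-GAP KNOT GENUS} is in {\bf coAM} when $\gamma=\max\{10,\ cb/\log(t+1)\}$.
\item There is a constant $c$ such that {\sc $\gamma$-GAP KNOT GENUS} is in {\bf coNP} when $\gamma=c(b+1)(1+\log(b+1))$.
\end{enumerate}
\end{theorem}

Together these settle every polynomial factor.

\begin{corollary}\label{threshold}
Let $\alpha>0$. Unless the polynomial hierarchy collapses, {\sc $t^\alpha$-GAP KNOT GENUS} is {\bf NP}-hard if and only if $\alpha<1$.
\end{corollary}

Theorem~\ref{thmhard} rests on a construction, given in Section~\ref{knots}, that turns a circuit of integer additions into a hyperbolic knot. The triangulation has size linear in the number of gates. Up to a constant factor, the genus is the least possible sum of the absolute values carried by the gates. In particular a gate carrying zero costs nothing, which is what allows a large gap. As in \cite{AHT}, we start by doubling a thickened 2-complex, although our complex is different and thickens to a handlebody. Hyperbolicity and the lower bound on genus both come from Myers' excellent tangles \cite{My}.

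The circuits come from the nearest codeword problem, which Song \cite{Song} recently showed to be hard to approximate within $N^{1-\eps}$ for codes of length $N$. A direct encoding of such a code uses about $N^2$ gates and would lose half of the exponent. We recover it by iterating the product construction for codes, used to amplify gaps in \cite{ABSS}. The hardness of codes and lattices has been transferred to geometry before, by Chen and Freedman \cite{CF} for small homologous cycles and by Brady, Guth and Manin \cite{BGM} for Lipschitz constants of maps. Sparse linear systems were encoded in link complements in \cite{CPS}.

For Theorem~\ref{thmupper} we regard knot genus as a closest vector problem for the Thurston norm. We then combine Lackenby's certificate with the protocol of Goldreich and Goldwasser \cite{GG} and the transference theorem of Banaszczyk \cite{Ba}. Section~\ref{area} treats spanning area.

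\medskip
{\bf Remarks:}
\begin{enumerate}
\item Since $b\le6t$, the problem is also {\bf NP}-hard for $\gamma=(b+1)^{\alpha}$ with $\alpha<1$. So the critical exponent is one in terms of $b$ as well.
\item It was asked in \cite{AHT} whether hardness persists in $S^3$. By \cite{L2} it does not, unless ${\bf NP}={\bf coNP}$. Theorem~\ref{thmhard} shows that it does persist in manifolds with free fundamental group.
\item Song's theorem is at present a preprint, with a second proof written by Gao \cite{Gao}. We use it only to obtain the exponent $1-\eps$. Corollary~\ref{cvp} and the results of \cite{ABSS} already give hardness within every constant factor, for the same two classes of knots.
\end{enumerate}

\section{The Thurston norm}\label{norm}

For a compact orientable surface $S$, let $\chi_-(S)$ be the sum of $\max\{-\chi,0\}$ over its components. For a 3-manifold $X$ and $\phi\in H^1(X;\ZZ)$, let $\|\phi\|_X$ be the least value of $\chi_-(S)$ over properly embedded oriented surfaces $S$ dual to $\phi$. Thurston \cite{Th1} showed that this extends to a seminorm on $H^1(X;\RR)$, which is the maximum of finitely many linear functions taking integer values on $H^1(X;\ZZ)$. The next two lemmas are standard.

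\begin{lemma}\label{cocycle}
If $\phi$ is represented by an integer simplicial cocycle $c$, then
$$\|\phi\|_X\le 4\sum_{\sigma}\max_{e\subset\sigma}|c(e)|,$$
where $\sigma$ runs over the tetrahedra and $e$ over the edges of $\sigma$.
\end{lemma}
\begin{proof}
The cocycle defines a map $X\to\RR/\ZZ$ that is affine on simplices and sends vertices to $0$. The preimage of $1/2$ is dual to $\phi$. It meets $\sigma$ in $\max_{e\subset\sigma}|c(e)|$ flat triangles and quadrilaterals, and $\chi_-$ is at most the total number of their edges.
\end{proof}

\begin{lemma}\label{genus}
Let $X$ be the exterior of $K$ and $m$ a meridian. A class $\phi\in H^1(X;\ZZ)$ with $\phi(m)=1$ exists if and only if $g(K)<\infty$. The least norm of such a class is $\max\{2g(K)-1,0\}$.
\end{lemma}
\begin{proof}
A spanning surface of genus $g$ gives such a class, with norm at most $\max\{2g-1,0\}$. Conversely let $S$ be dual to such a class. Its essential boundary curves are parallel and have total intersection number $\pm1$ with $m$, so they are longitudes. Cap off the inessential boundary curves. If some component is now a disk, then $g(K)=0$. Otherwise join adjacent, oppositely oriented boundary curves by annuli until one curve is left, and discard closed components. None of these steps increases $\chi_-$.
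\end{proof}

Following Myers, call a 3-manifold {\em excellent} if it is irreducible and $\partial$-irreducible, is not a ball, contains a two-sided incompressible surface, and has the property that every connected incompressible surface of Euler characteristic zero is boundary parallel. All surfaces here are properly embedded. In an excellent manifold $Z$, every oriented sphere, disk, annulus or torus is zero in $H_2(Z,\partial Z)$. The null space of the Thurston seminorm is spanned by integral classes, so $\|\cdot\|_Z$ is a norm.

\begin{theorem}[Myers {\cite[Theorem 1.1]{My}}]\label{myers}
In a 3-manifold with no spherical boundary component, every non-empty compact proper 1-manifold is homotopic, relative to its boundary, to one with excellent exterior.
\end{theorem}

\begin{lemma}\label{glue}
Let $F\subset X$ be a properly embedded two-sided surface whose components have negative Euler characteristic. Suppose that $F$ cuts $X$ into excellent manifolds $Z_i$, and that all copies of the curves of $\partial F$ are essential in the surfaces $\partial Z_i$. Then $X$ is excellent, and every $\phi\in H^1(X;\ZZ)$ satisfies
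$$\|\phi\|_X\ge\sum_i\|\phi|_{Z_i}\|_{Z_i}.$$
\end{lemma}
\begin{proof}
The copies of $F$, and their complements in the $\partial Z_i$, are incompressible in the $Z_i$. Under these hypotheses the excellence of $X$ is \cite[Lemma 2.1]{My}.

Consider surfaces $S$ dual to $\phi$, transverse to $F$, with $\chi_-(S)=\|\phi\|_X$ and with no sphere or disk components. Choose one for which $S\cap F$ has the fewest components, and cut it along $F$ into pieces.

We claim that no piece is a disk $D\subset Z_i$ meeting $F$ in a single circle or a single arc. For $\partial D$ would bound a disk $D'\subset\partial Z_i$, and $D\cup D'$ would bound a ball in $Z_i$. The disk $D'$ contains no whole curve of $\partial F$. So either it lies in $F$, or one arc of $\partial F$ divides it into a disk in $F$ and a disk in $\partial X$. In both cases, pushing the part of $S$ in the ball through $F$ reduces the number of components of $S\cap F$. This proves the claim.

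For a piece $P$, let $k(P)$ be the number of arcs in which $\partial P$ meets $F$. By the claim, $k(P)\ge2$ when $P$ is a disk. Hence $k(P)/2-\chi(P)\ge\chi_-(P)$ for every piece, and
$$\|\phi\|_X=-\chi(S)=\sum_P\big(k(P)/2-\chi(P)\big)\ge\sum_P\chi_-(P).$$
The pieces in $Z_i$ form a surface dual to $\phi|_{Z_i}$, and the inequality follows.
\end{proof}

\section{{\sc GAP KNOT GENUS} is {\bf NP}-hard}\label{hard}

A {\em circuit} $\Gamma$ is a finite connected directed graph with no directed cycles and at least two vertices, in which every vertex has at most two incoming and at most two outgoing edges. Parallel edges are allowed, and each edge $e$ has a sign $s_e=\pm1$. The vertices are called {\em gates}. One source is called the {\em root}, and the other sources are {\em inputs}. A {\em state} assigns an integer $x_v$ to each gate $v$ so that the root has value $1$ and
\begin{equation}\label{gate}
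x_v=\sum_{e:\,u\to v}s_e\,x_u
\end{equation}
whenever $v$ is not a source. Thus the values of the inputs can be chosen freely, and they determine the state. The {\em weight} of the circuit is
$$w(\Gamma)=\min_x\sum_v|x_v|\ \ge 1,$$
the minimum being over all states. The following theorem is proved in Section~\ref{knots}.

\begin{theorem}\label{realize}
There are a constant $C$ and a polynomial time algorithm which, given a circuit $\Gamma$ with $n$ gates, produces hyperbolic knots $K_1\subset M_1$ and $K_2\subset M_2$ with the following properties. The manifold $M_1$ is a connected sum of copies of $S^1\times S^2$, and $M_2$ is closed and hyperbolic. Each has between $n$ and $Cn$ tetrahedra, and
$$w(\Gamma)/C\le g(K_i)\le C\,w(\Gamma),\qquad i=1,2.$$
\end{theorem}

An empty connected sum is understood to be $S^3$. Our source of hardness is the following result; see also \cite[Theorem 1.1]{Gao}.

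\begin{theorem}[Song \cite{Song}]\label{song}
Fix $0<\delta<1$. Given a coset of a linear subspace of $\FF_2^N$ and an integer $k$, let $d$ be the least Hamming weight of a vector in the coset. It is {\bf NP}-hard to distinguish $d\le k$ from $d>N^{1-\delta}k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmhard}]
Put $\delta=\eps/2$ and $h=\lceil8/\eps\rceil$, and take an instance of Theorem~\ref{song}. It can be decided directly if $k=0$, if $N$ is below a given constant, or if $k\ge N^\delta$, the last because $d\le N$. In those cases we replace it by a fixed instance with the same answer. We may therefore assume that $N$ is large and that
$$d\le N^\delta\qquad\text{or}\qquad d>N^{1-\delta}.$$
Write the coset as $\{u+Gz: z\in\FF_2^N\}$, where $G$ is an $N\times N$ matrix. Lift the entries of $u$ and $G$ to integers in $\{1,2\}$.

A {\em module} is a piece of circuit attached to an existing gate, whose value we call $y$. It has $2N$ new inputs, with values $z_1,\dots,z_N,z_1',\dots,z_N'$, and $N$ {\em outputs}, with values
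$$u_iy+\sum_jG_{ij}z_j+2z_i',\qquad 1\le i\le N.$$
We build it from chains of copying gates, which supply the required copies of $y$ and of the inputs, and one chain of additions for each output. It has $O(N^2)$ gates. It is connected because no coefficient is zero. It has three further properties.
\begin{enumerate}
\item If $y$ is odd, the outputs reduce modulo 2 to a vector in the coset. So at least $d$ of them are odd.
\item If $y=0$, the inputs can be chosen so that all its gates have value $0$.
\item If $y=1$, the inputs can be chosen so that $d$ outputs are $1$, the other outputs are $0$, and all its gates have values of size $O(N)$.
\end{enumerate}
For (3), take $z\in\{0,1\}^N$ giving a vector of least weight, and use $z_i'$ to bring the $i$th output into $\{0,1\}$.

Form $\Gamma$ in $h$ levels. The first level is one module attached to the root. Each later level has one module attached to each output of the level before. There are $N^h$ outputs in the last level and at most $hN^{h-1}$ modules, so $\Gamma$ has between $N^h$ and $O(N^{h+1})$ gates. By (1), at least $d^h$ outputs of the last level are odd in any state. So $w(\Gamma)\ge d^h$. By (2) and (3), there is a state in which only $1+d+\dots+d^{h-1}$ modules contain non-zero values, each contributing $O(N^3)$ to the sum.

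Let $K$ be either knot given by Theorem~\ref{realize}. Since $N$ is large, $N^h\le t\le N^{h+2}$. If $d\le N^\delta$ then
$$g(K)\le N^{4+\delta h}\le N^{\eps h}\le t^\eps .$$
If $d>N^{1-\delta}$ then
$$g(K)\ge N^{(1-\delta)h-1}\ge N^{(1-\eps)(h+2)}\ge t^{1-\eps}.$$
In both lines the middle inequality follows from $\eps h/2\ge4$. As $h$ is a constant, the reduction takes polynomial time.
\end{proof}

Circuits also encode lattice problems. This suggests that approximation remains intractable for polynomial factors above the threshold of Corollary~\ref{threshold}.

\begin{corollary}\label{cvp}
The closest vector problem for integer lattices in the $\ell_1$ norm reduces to knot genus, for either class in Theorem~\ref{thmhard}, with the loss of only a constant factor. Hence a polynomial time approximation of genus within any fixed power of $t$ would approximate the closest vector distance within a fixed power of the input length.
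\end{corollary}
\begin{proof}
Let $A$ be an integer matrix with independent columns, $u$ an integer vector, and $d=\min_z|Az-u|_1$ over integer vectors $z$. We can test whether $d=0$, so assume $d\ge1$. Repeated doubling and addition give a circuit of polynomial size with inputs $z$ and outputs $Az-u$. By Cramer's rule an optimal $z$ has polynomially many digits. So we can find $k$, polynomially bounded, such that the absolute values of all gates at this $z$ sum to at most $2^k$.

Follow each output by $k$ doubling gates. Discard any components that miss the root, since their gates can all be set to zero. The resulting circuit satisfies $2^kd\le w(\Gamma)\le3\cdot2^kd$. Now apply Theorem~\ref{realize}.
\end{proof}

\section{Knots from circuits}\label{knots}

In this section we prove Theorem~\ref{realize}. We assemble the manifolds from a finite list of triangulated parts. The list is chosen once, independently of $\Gamma$, and is built into the algorithm. So we need no effective form of Theorem~\ref{myers}. All constants below depend only on this list.

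\medskip\noindent{\bf A handlebody.}
For each gate $v$ take a solid torus $V_v=D^2\times S^1$. On its boundary mark disjoint annuli of the form $(\text{arc})\times S^1$: one for each edge leaving $v$, and one more unless $v$ is an input. This gives one, two or three annuli.

For each gate $v$ that is not a source, take a planar surface $Q_v$ with one boundary circle $f_v$, and one boundary circle $f_e$ for each edge $e$ entering $v$. So $Q_v$ is an annulus or a pair of pants. Orient these circles so that the relation among them in $H_1(Q_v)$ is
\begin{equation}\label{relation}
[f_v]=\sum_e s_e[f_e].
\end{equation}
Put $W_v=Q_v\times I$, and orient all the $V_v$ and $W_v$. Glue $f_v\times I$ to the extra annulus of $V_v$. For $e:u\to v$, glue $f_e\times I$ to the annulus of $V_u$ belonging to $e$. Each gluing matches the oriented circle with the $S^1$ factor and the interval with the arc. We choose the direction of the interval so that the orientations of the 3-manifolds are compatible. One marked annulus remains, on the solid torus of the root. Attach a 2-handle along it and call the result $H$.

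\begin{lemma}\label{handlebody}
$H$ is a handlebody.
\end{lemma}
\begin{proof}
Add the gates in an order compatible with the edges, starting at the root. The root's solid torus and the 2-handle form a ball. An input adds a disjoint solid torus. For any other gate $v$, first attach $W_v$ along the annuli $f_e\times I$. The surface $Q_v$ is a collar on the circles $f_e$ with at most one band added, so this attaches at most one 1-handle. Then attach $V_v$ along a longitudinal annulus, which does not change the homeomorphism type. At every stage we have a disjoint union of handlebodies, and $H$ is connected.
\end{proof}

Let $M_1$ be the double of $H$. By the lemma it is a connected sum of copies of $S^1\times S^2$.

Each marked annulus doubles to a copy of a standard torus $T$ carrying two curves: the circle $f$ of the annulus, and the doubled arc $a$. These tori divide $M_1$ into the following parts.
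\begin{itemize}
\item $V_v$ doubles to a {\em value block} $P_v\times S^1$, with $P_v$ planar. On each of its boundary tori, $f$ is a fiber and $a$ is a boundary curve of $P_v$.
\item $W_v$ doubles to a {\em sum block} $Q_v\times S^1$. On each of its boundary tori, $f$ is a boundary curve of $Q_v$ and $a$ is a fiber.
\item The 2-handle doubles to a solid torus $V_0$ with meridian $f$.
\end{itemize}
Let $X_0$ be the union of the value and sum blocks, and let $T_0=\partial X_0=\partial V_0$.

\medskip\noindent{\bf Drilling an arc.}
Fix a disk $\Delta\subset T$ missing $a$ and $f$, and mark two disjoint small disks in its interior. Form a graph with a vertex for each block and for $V_0$, and an edge for each marked disk on each of the dividing tori. This graph is connected and has even degrees, so it has an Euler tour. The tour visits $V_0$ once. In each block it groups the marked disks, of which there are at most six, into pairs.

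In each block $B$ choose a ball $U_B$ that meets every boundary torus exactly in $\Delta$. Join the centers of paired disks by disjoint arcs in $U_B$. By Theorem~\ref{myers}, these arcs are homotopic in $B$, relative to their endpoints, to a tangle with excellent exterior $Z_B$. There are only finitely many possibilities for a block together with its boundary parametrizations and its pairing. We make these choices once for each possibility.

The surface $\partial Z_B$ consists of twice punctured tori, which we call {\em ports}, joined by annuli, which we call {\em tubes}. Each boundary circle of a port is essential in $\partial Z_B$, since it is non-separating or has a port on each side.

The tangles join up to form a single arc $J\subset X_0$ with endpoints on $T_0$. Its exterior $E$ is the union of the $Z_B$, and is excellent by Lemma~\ref{glue}. The boundary of $E$ has genus two. It carries the curves $a$ and $f$ from $T_0$, and a meridian $\mu$ of $J$. Their intersection numbers satisfy $f\cdot a=\pm1$ and $\mu\cdot a=\mu\cdot f=0$.

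\medskip\noindent{\bf Triangulating.}
Fix a triangulation of the standard port with three edges on each boundary circle. Triangulate each tube as the three quadrilateral faces of a prism, each divided into four triangles. Extend these triangulations over each of the finitely many $Z_B$. This triangulates $E$ with $O(n)$ tetrahedra, and there are at least $n$.

The tubes form one long annulus $S^1\times[0,\ell]$ in $\partial E$, with $\ell=O(n)$ and with a product cell structure. We shorten it as follows. Let $\Pi$ be a polygon with $\ell+1$ sides, triangulated by diagonals. Attach $S^1\times\Pi$ to the long annulus, using $\ell$ of the sides of $\Pi$, and divide each of its prisms into 14 tetrahedra by coning. This adds $O(n)$ tetrahedra and does not change the homeomorphism type of $E$. Now $\partial E$ consists of one port and one tube. So there are finitely many possibilities for the triangulated surface $\partial E$ with its curves $a,f,\mu$.

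\medskip\noindent{\bf Filling in.}
For each of these possibilities we fix two manifolds $Y_1,Y_2$ with boundary $\partial E$.

Let $Y_1$ be the handlebody in which $f$ and $\mu$ bound disks. Then $E\cup Y_1=X_0\cup V_0=M_1$.

Let $Y_2$ be any excellent manifold with connected boundary of genus two, for example the exterior of an arc in a solid torus given by Theorem~\ref{myers}. The kernel of $H_1(\partial Y_2;\QQ)\to H_1(Y_2;\QQ)$ is a Lagrangian subspace. The mapping class group acts on homology as $\mathrm{Sp}(4,\ZZ)$, which is transitive on rational Lagrangian subspaces. So we can identify $\partial Y_2$ with $\partial E$ in such a way that $f$ and $\mu$ are zero in $H_1(Y_2;\QQ)$. Put $M_2=E\cup Y_2$.

By Theorem~\ref{myers}, choose a knot $K_i$ in the interior of $Y_i$ that is homotopic to $a$ and has excellent exterior $Y_i'\subset Y_i$. Extend the triangulation of $\partial E$ over $Y_i$ so that $K_i$ and $Y_i'$ are subcomplexes. This completes the construction. The exterior of $K_i$ in $M_i$ is $X_i=E\cup Y_i'$.

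\begin{lemma}\label{hyperbolic}
The knots $K_1,K_2$ and the manifold $M_2$ are hyperbolic.
\end{lemma}
\begin{proof}
By Lemma~\ref{glue} applied to $F=\partial E$, the manifolds $X_1$, $X_2$ and $M_2$ are excellent. So they are Haken and contain no essential torus. In a Seifert fibered space, a closed two-sided incompressible surface of genus two is isotopic to a horizontal one, and cuts the space into $I$-bundles. But $E$ has no essential annulus, so it is not an $I$-bundle. Hence none of the three is Seifert fibered, and Thurston's hyperbolization theorem \cite{Th2} applies.
\end{proof}

From now on we drop the index $i$, and write $m$ for a meridian of $K$.

\begin{lemma}\label{lower}
Let $\phi\in H^1(X;\ZZ)$ have $\phi(m)=1$. There is a state $x$ and a sign such that $\phi(f)=\pm x_v$ on every port of the value block of each gate $v$. Moreover $\|\phi\|_X\ge\kappa\,w(\Gamma)$, for a constant $\kappa>0$.
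\end{lemma}
\begin{proof}
Let $\lambda$ be one of the curves $f,\mu$ on $\partial Y$. It bounds a rational 2-chain in $Y$. Since $K$ is homologous to $a$, this chain has intersection number $\pm\lambda\cdot a$ with $K$. So $[\lambda]=\pm(\lambda\cdot a)[m]$ in $H_1(Y';\QQ)$. It follows that $\phi(\mu)=0$, and that $\phi(f)=\pm1$ on $T_0$.

The manifold $X_0$ is obtained from $E$ by attaching a 2-handle along $\mu$, so $\phi|_E$ extends over $X_0$. Let $x_v$ be the value of the extension on the fiber of $P_v\times S^1$. Relation \eqref{relation} in the sum blocks gives \eqref{gate}, and the root has value $\pm1$. After changing all signs if necessary, $x$ is a state.

The Thurston seminorm of each of the finitely many $Z_B$ is a norm. So there is $\kappa>0$ with $\|\psi\|_{Z_B}\ge\kappa|\psi(f)|$ for every block $B$, every $\psi\in H^1(Z_B;\RR)$ and every port. Applying Lemma~\ref{glue} first to $X$ and then to $E$ gives
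$$\|\phi\|_X\ge\|\phi|_E\|_E\ge\sum_B\|\phi|_{Z_B}\|_{Z_B}\ge\kappa\sum_v|x_v|\ge\kappa\,w(\Gamma).\qedhere$$
\end{proof}

\begin{lemma}\label{upperlemma}
For every state $x$ there is an integer cocycle $c$ on $X$ with $c(m)=\pm1$ and
$$\sum_\sigma\max_{e\subset\sigma}|c(e)|=O\Big(\sum_v|x_v|\Big).$$
Its restriction to $Y'$ does not depend on $x$.
\end{lemma}
\begin{proof}
Fix a map $\theta:T\to S^1\subset\mathbb{C}$ that has degree one on $f$, has degree zero on $a$, and equals $1$ on $\Delta$. It defines a cohomology class of the standard port relative to its boundary. Represent this class by an integer cocycle $\omega$ that vanishes on boundary edges.

Let $B$ be a block. Call a tuple of integers $(y_p)$, indexed by its boundary tori, {\em admissible} if some class in $H^1(B;\ZZ)$ takes the value $y_p$ on $f$ and $0$ on $a$ in each torus $p$. We claim that for such a tuple there is an integer cocycle on $Z_B$ that equals $y_p\omega$ on each port $p$ and vanishes on the tubes.

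Consider the map $\partial B\cup U_B\to S^1$ that is $\theta^{y_p}$ on the torus $p$ and $1$ on $U_B$. The space $\partial B\cup U_B$ is homotopy equivalent to a wedge of the boundary tori. So admissibility says that this map extends over $B$. Each arc of the tangle is homotopic into $U_B$ relative to its endpoints, and is therefore sent to a null-homotopic loop. After a homotopy fixed on $\partial B$, the map equals $1$ on the regular neighborhood of the tangle. Its restriction to $Z_B$ shows that the class of the prescribed cocycle on $\partial Z_B$ extends over $Z_B$. The cocycle itself then extends, which proves the claim.

The admissible tuples form a lattice. Choose cocycles for a basis of it and extend linearly. The cocycle for $(y_p)$ then has all its values bounded by $O(\sum_p|y_p|)$.

Given a state $x$, label each boundary torus of the value block of $v$ by $x_v$. This labels all the tori. The labels of a value block are admissible, by pulling back a class from $S^1$. Those of a sum block are admissible by pulling back a class from $Q_v$, which exists by \eqref{gate} and \eqref{relation}. The chosen cocycles agree on the ports and vanish on the tubes. Extending by zero over $S^1\times\Pi$, we get a cocycle on $E$. Each gate labels tori of at most four blocks, so this cocycle satisfies the stated bound.

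On $\partial E$ the cocycle is $\omega$ on the port and zero on the tube, so it is dual to $\pm a$. Since $K$ is homologous to $a$ in $Y$, the curve $a$ and a longitude of $K$ cobound an integer 2-chain in $Y'$. Up to sign, its dual class extends our class on $\partial E$, and it has value $\pm1$ on $m$. Fix a cocycle on $Y'$ that represents it and extends the given cocycle. This adds only a constant to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
The algorithm finds an Euler tour, glues together $O(n)$ parts from the fixed list, and adds $S^1\times\Pi$. It runs in polynomial time and uses between $n$ and $O(n)$ tetrahedra. (If a simplicial complex is wanted, two barycentric subdivisions give one.) The manifolds and knots have the required types by Lemmas~\ref{handlebody} and~\ref{hyperbolic}. Lemmas~\ref{cocycle}, \ref{genus} and~\ref{upperlemma} show that $K$ is null-homologous and that $g(K)=O(w(\Gamma))$. Lemmas~\ref{genus} and~\ref{lower} give $2g(K)\ge\kappa\,w(\Gamma)$.
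\end{proof}

\section{{\sc GAP KNOT GENUS} is in {\bf coAM} for a linear gap}\label{upper}

We use the following theorem.

\begin{theorem}[Lackenby {\cite[Theorem 1.5]{L2}}]\label{lackenby}
Given a triangulated compact orientable 3-manifold $X$, an integer simplicial 1-cocycle $c$ and an integer $k$, with numbers written in binary, deciding whether $\|[c]\|_X=k$ is in {\bf NP}.
\end{theorem}

By Lemma~\ref{cocycle} the norm has polynomially many digits. Its exact value can therefore be supplied with a certificate, and the question ``is $\|[c]\|_X\le k$?'' lies in ${\bf NP}\cap{\bf coNP}$. Let $\mathcal O$ be an oracle for this question. With $\mathcal O$ we can compute the norm of any rational class in polynomial time. Using $\mathcal O$ does not enlarge {\bf NP} or {\bf AM}, since the prover can append a certified answer to each query made in the final verification.

Let $(M,K,g)$ be an instance and $X$ a triangulated exterior of $K$ with $O(t)$ tetrahedra. Integer linear algebra detects whether $g(K)=\infty$, so assume that $g(K)$ is finite. Put $r=b+1$. In polynomial time we find cocycles $\phi_0,\dots,\phi_b$ forming a basis of $H^1(X;\ZZ)$, with $\phi_0(m)=1$ and $\phi_j(m)=0$ for $j>0$. Use this basis to identify $H^1(X;\RR)$ with $\RR^r$. Let $L$ be the lattice generated by $\phi_1,\dots,\phi_b$. The classes in Lemma~\ref{genus} are the points of $\phi_0+L$.

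The Thurston seminorm may be degenerate, so we first perturb it. In the next lemma, {\em polynomial} refers to the length of the instance.

\begin{lemma}\label{perturb}
One can compute integers $R$ and $q$ with polynomially many digits such that the norm
$$\nu(z)=\|z\|_X/g+|z|_\infty/R$$
and its unit ball $\mathcal B$ have the following properties.
\begin{enumerate}
\item $[-1/q,1/q]^r\subset\mathcal B\subset[-R,R]^r$.
\item If $g(K)\le g$, then $\nu(z)\le3$ for some $z\in\phi_0+L$.
\item If $g(K)>\gamma g$, then $\nu(z)>\gamma$ for all $z\in\phi_0+L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The seminorm is a maximum of integer linear functions. The $j$th coefficient of each is at most $\|\phi_j\|_X$ in absolute value, and Lemma~\ref{cocycle} bounds this by a number with polynomially many digits. So the polyhedron $\{z:z_0=1,\ \|z\|_X\le2g\}$ is cut out by inequalities each of polynomial size. If such a polyhedron contains an integer point, then it contains one of polynomial size, however many inequalities there are \cite[Corollary 17.1b]{Sc}. Let $R$ be the resulting bound on the coordinates. Then (2) follows from Lemma~\ref{genus}. So does (3), because $2g(K)-1\ge g(K)$ in that case. For (1), take $q\ge1+\sum_j\|\phi_j\|_X$.
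\end{proof}

Membership of a rational point in $\mathcal B$ is decidable in polynomial time with $\mathcal O$.

\begin{proof}[Proof of Theorem~\ref{thmupper}(1)]
We run the protocol of \cite{GG} for the norm $\nu$. We may round $\gamma$ down to an integer, which is still at least 10. Put $\rho=\gamma/2-1\ge2\gamma/5$.

In one trial, the verifier chooses a secret random bit $\beta$ and a uniformly random point of $\rho\mathcal B$. It rounds the point to the nearest $z\in(q^{-1}\ZZ)^r$, which moves it by at most $1$ in the norm $\nu$. It sends the class of $z+\beta\phi_0$ modulo $L$, by reducing the last $b$ coordinates modulo one. The prover must guess $\beta$.

Suppose that $g(K)>\gamma g$. If one message could arise from both values of $\beta$, then $\phi_0+L$ would contain a point of norm at most $2(\rho+1)=\gamma$. This contradicts Lemma~\ref{perturb}(3), so the prover can always guess correctly.

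Suppose that $g(K)\le g$, and take $z^*\in\phi_0+L$ with $\nu(z^*)\le3$. Rounding commutes with integer translations. So the messages for $\beta=0$ and $\beta=1$ are obtained by applying the same function to uniform points of $\rho\mathcal B$ and of $z^*+\rho\mathcal B$. Both bodies contain $z^*/2+(\rho-3/2)\mathcal B$. This occupies a fraction
$$\Big(1-\frac{3}{2\rho}\Big)^r\ge p:=e^{-8r/\gamma}$$
of the volume of each. The prover therefore guesses correctly with probability at most $1-p/2$. By the choice of $\gamma$, the number $1/p$ is bounded by a polynomial in $t$.

The verifier runs $\lceil4/p\rceil$ independent trials in parallel, and accepts that the genus is large if all guesses are correct. The acceptance probability is $1$ in the first case and at most $e^{-2}$ in the second.

A convex body given by a membership oracle, with inner and outer bounds as in Lemma~\ref{perturb}(1), can be sampled in randomized polynomial time to within any inverse polynomial total variation distance of the uniform distribution \cite{DFK,KLS}. So a verifier with access to $\mathcal O$ can carry out all the trials with total error at most $1/10$. The acceptance probabilities are then at least $9/10$ and less than $1/3$. The conversion of a constant round protocol to an Arthur--Merlin protocol \cite{GS,BM} is valid relative to any oracle. Removing $\mathcal O$ as above completes the proof.
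\end{proof}

For the second part we use dual lattice vectors as certificates, an idea that goes back to \cite{LLS}. Banaszczyk \cite{Ba} proved that there is a constant $c_0$ with the following property. Let $\nu$ be a norm on $\RR^r$ with dual norm $\nu^*$, let $\Lambda$ be a lattice of rank $r$, and let $u$ be a point at $\nu$-distance more than $\gamma$ from $\Lambda$. Then some $y$ in the dual lattice $\Lambda^*$ satisfies
\begin{equation}\label{transference}
0<\gamma\,\nu^*(y)\le c_0\,r(1+\log r)\operatorname{dist}(\langle y,u\rangle,\ZZ).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmupper}(2)]
Take $c=6c_0$. Let $\Lambda=L\oplus\ZZ k\phi_0$, where $k$ is an integer of polynomial size exceeding $\gamma R+1$. Points of $\phi_0+\Lambda$ outside $\phi_0+L$ have $\nu$-norm greater than $\gamma$. For $y\in\Lambda^*$ write $\eta(y)=\operatorname{dist}(\langle y,\phi_0\rangle,\ZZ)$.

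If $g(K)>\gamma g$, then Lemma~\ref{perturb}(3) and \eqref{transference} give $y\in\Lambda^*$ with $0<\nu^*(y)\le\eta(y)/6$. Its coordinates lie in $k^{-1}\ZZ$, and are at most $q$ in absolute value by Lemma~\ref{perturb}(1). So $y$ has polynomial size, and $\eta(y)\ge1/k$.

If $g(K)\le g$, take $z^*\in\phi_0+L$ with $\nu(z^*)\le3$. Then every $y\in\Lambda^*$ satisfies $\eta(y)\le|\langle y,z^*\rangle|\le3\nu^*(y)$.

The certificate is $y$. The verifier checks that $y\in\Lambda^*$ and $\eta(y)>0$. It estimates $\nu^*(y)=\max_{z\in\mathcal B}\langle y,z\rangle$ to within $\eta(y)/20$. The ellipsoid method does this in deterministic polynomial time from a membership oracle and the bounds of Lemma~\ref{perturb}(1) \cite[Section 4.3]{GLS}. The verifier accepts if the estimate is below $\eta(y)/4$. Some $y$ is accepted in the first case and none in the second. Certified answers for the queries to $\mathcal O$ are added to the certificate.
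\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
If $\alpha<1$, apply Theorem~\ref{thmhard} with $2\eps<1-\alpha$ and $g=\lfloor t^\eps\rfloor$. Suppose that $\alpha\ge1$. Since $b\le6t$, we have $t^\alpha\ge\max\{10,\ b/(6\log(t+1))\}$ once $t\ge10$. There are only finitely many pairs $(M,K)$ with smaller $t$. So the problem is in {\bf coAM} by Theorem~\ref{thmupper}. If it were {\bf NP}-hard, we would have ${\bf coNP}\subset{\bf AM}$, and the polynomial hierarchy would collapse to its second level \cite{BHZ}.
\end{proof}

\section{The complexity of approximating spanning area}\label{area}

Give each tetrahedron of $M$ the metric of a regular Euclidean tetrahedron with unit edges. Let $A(K)$ be the infimum of the areas of embedded, orientable, piecewise smooth surfaces bounded by $K$. This is a special case of the spanning area problem of \cite{AHT}.

\begin{theorem}
Fix $0<\eps<1/2$. It is {\bf NP}-hard to distinguish $A(K)\le t^\eps$ from $A(K)\ge t^{1-\eps}$, for either class of knots in Theorem~\ref{thmhard}.
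\end{theorem}
\begin{proof}
It suffices to show that for the knots of Section~\ref{knots}, $A(K)$ is within a constant factor of $w(\Gamma)$. The proof of Theorem~\ref{thmhard} then applies unchanged.

Take a state of least weight and the cocycle of Lemma~\ref{upperlemma}. The dual surface constructed in Lemma~\ref{cocycle} consists of $O(w(\Gamma))$ flat disks, each of bounded area. Its boundary is one of finitely many curve systems on the boundary of the neighborhood of $K$, and represents a longitude. A surface of bounded area in that neighborhood completes it to a surface bounded by $K$. So $A(K)=O(w(\Gamma))$.

For the other direction, in the interior of each $Z_B$ coming from a value block fix a piecewise linear solid torus $D\times S^1$ whose core is isotopic to the curve $f$ of a port. There are finitely many cases, so the projections to the unit disk $D$ have a common Lipschitz constant. A spanning surface $S$ defines a class $\phi$ with $\phi(m)=1$, and hence a state $x$ by Lemma~\ref{lower}. In the block of $v$, the surface meets almost every circle $\{p\}\times S^1$ in at least $|x_v|$ points. By the area formula, its area in that block is at least a fixed positive multiple of $|x_v|$. Summing over $v$ gives the lower bound.
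\end{proof}

\section{Open questions}

The results above leave the following questions open.

1. What is the complexity of deciding whether $g(K)\le g$ for a fixed $g\ge1$? Theorem~\ref{thmhard} needs $g$ to grow like a small power of $t$. A hyperbolic manifold has only polynomially many essential surfaces of bounded Euler characteristic \cite{LT}, which suggests that the problem for fixed $g$ is not {\bf NP}-hard.

2. Is approximation within $b^{1-\eps}$ {\bf NP}-hard in every efficiently constructed family of manifolds whose first Betti numbers grow polynomially? Products of a surface and a circle are a natural test case.

3. Can the logarithm in Theorem~\ref{thmupper}(2) be removed? That would allow the hypothesis of Corollary~\ref{threshold} to be weakened towards ${\bf NP}\ne{\bf coNP}$, which at present suffices for $\alpha\ne1$.

\end{document}
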